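\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})},wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
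\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Multiplicative sequences of small automaticity]{On multiplicative sequences of small automaticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that for every large $N$ the first $N$ terms of a multiplicative sequence can be computed by an automaton with at most $N^{1/2-\e}$ states. We prove that the sequence either agrees with a Dirichlet character on the integers free of small prime factors, or has polynomially sparse support. The exponent $1/2$ is best possible. The case of a bounded number of states is due to Konieczny and to Klurman and Kurlberg.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A multiplicative sequence is governed by the factorisation of its argument and an automatic sequence by the digits, so few sequences should be of both kinds. Confirming a conjecture of Bell, Bruin and Coons \cite{BBC}, Konieczny \cite{Kon} and, independently, Klurman and Kurlberg \cite{KK} proved that, away from finitely many primes, such a sequence is a Dirichlet character or zero. The classification was completed by Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} and extended to coefficients of Mahler series by Bell and Smertnig \cite{BS}. Related results appear in \cite{Coons}, \cite{Hu} and \cite{Kon2}.

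These classifications require one finite description to be valid for all integers. We allow the automaton to grow with the range. Following \cite{SB,Shallit}, the \emph{automaticity} $\Aut_k(a;N)$ of a sequence $a$ is the least number of states of a deterministic automaton which outputs $a(n)$ on reading the base $k$ expansion of $n$, for every $n\le N$. Thus $a$ is $k$-automatic precisely when $\Aut_k(a;N)$ is bounded. Automaticity depends on the direction in which the digits are read. The direction is fixed once and for all, and our results hold for either choice. Power lower bounds are known for particular sequences, notably for the indicator sequence of the primes \cite{Shallit,Dubbe}.

\begin{alphatheorem}\label{thm:A}
Let $k\ge2$ and $0<\sigma<1/2$. Let $a\colon\NN\to\CC$ be a multiplicative sequence with $\Aut_k(a;N)\le N^{\sigma}$ for all sufficiently large $N$. Then one of the following holds.
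\begin{enumerate}
\item There are a threshold $p_*$ and a Dirichlet character $\chi$ such that $a(n)=\chi(n)$ whenever $n$ has no prime factor below $p_*$. Moreover, $a$ agrees with a periodic sequence on the integers coprime to $k$.
\item The number of $n\le N$ with $a(n)\ne0$ is $O(N^{\theta})$, where $\theta=\min(5/6,\,10\sigma^{1/3})$.
\end{enumerate}
\end{alphatheorem}

The sequence is not assumed to be bounded or to take finitely many values. The exponent $1/2$ cannot be increased, in any base.

\begin{alphatheorem}\label{thm:B}
Let $k\ge2$ and let $\omega(N)\to\infty$. There is a multiplicative sequence $a\colon\NN\to\{-1,1\}$ with $\Aut_k(a;N)\ll\omega(N)N^{1/2}$ for large $N$ which satisfies neither alternative of Theorem \ref{thm:A}.
\end{alphatheorem}

For instance, Theorem \ref{thm:A} shows that the Liouville function has automaticity at least $N^{1/2-o(1)}$ for infinitely many $N$. In prime bases we get a classification together with a gap. It reproduces the dense case of \cite{KLM}, except that the sequence $f_1$ below, which is eventually periodic there, is now arbitrary.

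\begin{alphacorollary}\label{cor:C}
Let $k$ be prime and let $a$ be a multiplicative sequence for which $\#\{n\le N: a(n)\neq0\}$ is not $O(N^{5/6})$. If $a(n)=f_1(\nu_k(n))f_2(n/k^{\nu_k(n)})$ with $f_2$ periodic, then $\Aut_k(a;N)\ll\log N$. In every other case
\[
\limsup_{N\to\infty}\frac{\log\Aut_k(a;N)}{\log N}\ge\frac12 .
\]
\end{alphacorollary}

As in \cite{Kon}, we separate a sparse case (Section \ref{sec:Sparse}) from a dense case (Section \ref{sec:Dense}). In the dense case, \cite{Kon} and \cite{KK} find an identity $a(k^in+1)=a(k^jn+1)$ valid for all $n$ and apply a theorem of Elliott and Kish. We have no such identity. We know only that if the first $H^2$ terms are arranged in a square, then its rows repeat. Our main step shows that the logarithm of the number of approximate repetitions is essentially convex under dilation. Repetitions must then multiply at larger scales until they force periodicity.

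Comparing a multiplicative sequence with its restrictions to multiples of primes is central to Tao's entropy decrement argument \cite{Tao} and to the work on sign patterns in \cite{MRTTZ}. The idea of passing to larger scales by means of pairs of primes comes from Walsh's work on Fourier uniformity \cite{Walsh}. We do not use the results of these papers.

\begin{remark}
Alternative (\textit{ii}) cannot be replaced with vanishing away from small primes: the indicator sequence of the $d$-th powers has automaticity $O(N^{1/d}\log N)$. For automatic sequences (\textit{ii}) gives a support of size $N^{o(1)}$, and we do not reprove the finer description of that support given in \cite{Kon}. We do not claim that $\theta$ is optimal. We also leave open the borderline case in which the automaticity is $O(N^{1/2})$.
\end{remark}

\subsection{Basics and notation}

We write $[n]=\{1,\dots,n\}$, we let $\nu_p$ be the $p$-adic valuation, and $m\perp n$ means $\gcd(m,n)=1$. Implied constants may depend on $a,k,\sigma$ and on parameters described as fixed. Until Section \ref{ssec:sharp} we keep the assumptions of Theorem \ref{thm:A} and put $\e:=\min(1/2-\sigma,1/10)$.

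We speak of the \emph{forward} case if the most significant digit is read first and of the \emph{backward} case otherwise. Let $G$ be a power of $k$ and consider $n=Gx+y\le N$ with $x\ge1$ and $0\le y<G$. In the forward case $a(n)$ is determined by $y$ and by the state reached on reading $x$. In the backward case it is determined by $x$ and by the state reached on reading $y$, padded to $\log_kG$ digits. There are at most $N^\sigma\le N^{1/2-\e}$ states.

We use two sieve inequalities. If $E$ lies in an interval of $L$ integers and $E_{p,r}$ is the number of its elements congruent to $r$ modulo $p$, then the large sieve \cite{Mon} gives
\begin{equation}\label{eq:large}
\sum_{p\le P}p\sum_{r\bmod p}\bigl(E_{p,r}-|E|/p\bigr)^2\le(L+P^2)|E|.
\end{equation}
If $X\subset[0,M]$ is a nonempty set of integers, $M\geq1$, and $p$ runs over any finite set of primes, then Gallagher's larger sieve \cite{Gal} gives
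\begin{equation}\label{eq:larger}
\sum_p\frac{\log p}{\#(X\bmod p)}\le\log M+\frac1{|X|}\sum_p\log p .
\end{equation}

\section{Sparse case}\label{sec:Sparse}

Let $Z$ be the set of $n$ with $a(n)\ne0$ and let $Z(N):=|Z\cap[1,N]|$. Let $Z_0(P)$ count the primes $p\in(P,2P]$ with $a(p)=0$. This section deals with the situation where
\begin{equation}\label{eq:sparse}\tag{$\dagger$}
Z_0(P)>P^{2/3}\text{ for arbitrarily large }P.
\end{equation}

\begin{proposition}\label{prop:sparse}
If \eqref{eq:sparse} holds then $Z(N)\ll N^{\theta}$.
\end{proposition}

\subsection{Primes at which the sequence vanishes}
We combine the two sieves, as Elsholtz \cite{Els} does for sumsets of primes.

\begin{lemma}\label{lem:zeros}
If $P$ is large, $N\ge P^4$ and $Z(N)>0$, then
\[
Z_0(P)\ll \frac{P^3N^\sigma}{Z(N)}+\Bigl(\frac{PN\log N}{Z(N)}\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that $N$ is a power of $k$, and that $Z(N)\ge32kN/P$ since otherwise the bound is trivial. Let $L\in[P^2,kP^2)$ be a power of $k$. In the forward case, the \emph{line} with index $x\in[1,N/L)$ is $(Lx+y)_{0\le y<L}$. In the backward case, the line with index $y\in[0,N/L)$ is $(xN/L+y)_{1\le x<L}$. The lines cover at least $Z(N)/2$ elements of $Z$.

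Group the lines by the state reached on reading the index. Lines in a group $\cK$ share the set $E$ of positions at which $a$ is nonzero. Groups with $|E|<Z(N)L/(8N)$ cover at most $Z(N)/8$ elements of $Z$, and so do groups with $|\cK||E|<Z(N)/(8N^\sigma)$. Fix a group of neither kind and identify it with its set of indices. Note that $|E|\ge4kP$.

Let $p$ run over the primes counted by $Z_0(P)$. In a given line the multiples of $p$ occupy one class of positions modulo $p$, and this class determines the index modulo $p$. For a line in $\cK$ the class contains at most $k\le|E|/(2p)$ elements of $E$, because these must correspond to multiples of $p^2$. Hence \eqref{eq:large} gives $\sum_p\#(\cK\bmod p)\ll PL/|E|$. By the Cauchy--Schwarz inequality and \eqref{eq:larger},
\[
Z_0(P)^2\ll\frac{PL}{|E|}\sum_p\frac1{\#(\cK\bmod p)}\ll\frac{PL}{|E|}\Bigl(\log N+\frac{Z_0(P)}{|\cK|}\Bigr).
\]
The claim follows from the lower bounds for $|E|$ and $|\cK||E|$.
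\end{proof}

Call $P$ \emph{rich} if $a(p)\neq0$ for at least a quarter of the primes $p\in(P,2P]$.

\begin{lemma}\label{lem:rich}
If \eqref{eq:sparse} holds then no sufficiently large $P$ is rich.
\end{lemma}
\begin{proof}
Let $P$ be large and rich, and put $N=(2P)^{16}$. Products of $16$ distinct primes show that $Z(N)\gg N/\log^{16}N$. By Lemma \ref{lem:zeros}, $Z_0(P')\le (P')^{2/3}$ for all $P'\in[P,P^2]$. In particular $P^2$ is rich. Iterating, we contradict \eqref{eq:sparse}.
\end{proof}

\subsection{Size of the support}
The second half of the next proof uses sumsets in the role played by Hilbert cubes in \cite{Kon}.

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
If $N$ is large and $Z(N)\ge N^{5/6}$, then Lemma \ref{lem:zeros} shows that $P=N^{1/6+\e/4}$ is rich. Thus $Z(N)\ll N^{5/6}$.

Suppose now that $\alpha:=10\sigma^{1/3}<1$ and that $Z(N)$ is not $O(N^\alpha)$. For infinitely many $\ell$, at least $k^{\alpha\ell}$ elements of $Z$ have exactly $\ell$ digits. Put $J=\lceil200/\alpha^2\rceil$, so that $J\sigma\le\alpha/4$, and put $M=k^{\ell/J}$ and $Y=M^{\alpha/4}$. Cut the expansions into $J$ blocks of nearly equal length, and keep those with the most popular sequence of states at the ends of the blocks. Their blocks can be recombined freely. We obtain sets $X_i\subset[0,kM)$ and exponents $e_i$ with
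\[
k^{e_1}X_1+\dots+k^{e_J}X_J\subset Z,\qquad \prod_i|X_i|\ge k^{(\alpha-J\sigma)\ell}\ge M^{3J\alpha/4}.
\]
For large $\ell$, the number $g$ of sets with $|X_i|\ge Y$ is therefore at least $J\alpha/3$.

Let $p>kJ$ be a prime with $a(p)=0$. We claim that $\sum_i\#(X_i\bmod p)\le7p$. If not, we can split the summands into three groups, each with $\sum(\#(X_i\bmod p)-1)\ge p-1$. By the Cauchy--Davenport theorem, for each $x\in\ZZ/p\ZZ$ the sumset of the $t$-th group has an element $s_t(x)\equiv x\pmod p$. Elements of $Z$ divisible by $p$ are divisible by $p^2$, so
\[
s_1(x+1)+s_2(0)\equiv-s_3(-x-1)\equiv s_1(x)+s_2(1)\pmod{p^2}.
\]
Summing over $x$ gives $ps_2(0)\equiv ps_2(1)\pmod{p^2}$, which is false.

It follows that the sum of $1/\#(X_i\bmod p)$ over the $g$ large sets is at least $g^2/(7p)$. Adding up \eqref{eq:larger} for these sets, we get
\[
\sum_{p\le Y,\ a(p)=0}\frac{\log p}p\le\frac7g\log M+O(1)\le\frac12\log Y+O(1).
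\]
By Lemma \ref{lem:rich}, the corresponding sum over primes with $a(p)\ne0$ is at most $(1/(4\log2)+o(1))\log Y$. This contradicts Mertens' estimate $\sum_{p\le Y}(\log p)/p\sim\log Y$.
\end{proof}

\section{Dense case}\label{sec:Dense}

In the remaining case we have
\begin{equation}\label{eq:dense}\tag{$\ddagger$}
Z_0(P)\le P^{2/3}\text{ for all sufficiently large }P.
\end{equation}
Together with Proposition \ref{prop:sparse}, the following result proves Theorem \ref{thm:A}.

\begin{proposition}\label{prop:dense}
If \eqref{eq:dense} holds then so does alternative {\normalfont(\textit{i})} of Theorem \ref{thm:A}.
\end{proposition}

Throughout, $H$ is a large power of $k$. A quantity is \emph{negligible} if it is $O(H^{-c})$, where $c>0$ depends only on fixed parameters. The phrases \emph{almost all} and \emph{almost surely} allow exceptions of negligible proportion or probability. By Markov's inequality, if a property holds for almost all pairs $(x,y)$, then for almost all $x$ it holds for almost all $y$. We use this freely.

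For fixed $\alpha>0$ let $\cP_\alpha$ be the set of primes $p\in(H^\alpha,2H^\alpha]$ with $a(p)\ne0$. By \eqref{eq:dense}, $|\cP_\alpha|\asymp H^\alpha/\log H$. Hence for uniformly random $p\in\cP_\alpha$,
\begin{equation}\label{eq:div}
\Pr(p\mid n)\ll H^{-\alpha}\log H\qquad\text{whenever }0<|n|\le H^{O(1)}.
\end{equation}

\subsection{Recovering a word from two progressions}

This subsection concerns arbitrary words, that is, functions on a finite set of integers. Let $\dist_\Lambda(w,w')$ be the proportion of positions in $\Lambda$ at which $w$ and $w'$ differ (zero if $\Lambda=\emptyset$). A \emph{random $\alpha$-class} is a uniformly random residue class modulo a uniformly random prime in $\cP_\alpha$.

\begin{lemma}\label{lem:sample}
Fix $\alpha>0$. Let $w,w'$ be words on an arithmetic progression $\Lambda\subset[0,H]$ with $|\Lambda|\ge H^{2\alpha}$, and let $\pi$ be a random $\alpha$-class. With probability at least $1-H^{-\alpha/4}$, the modulus of $\pi$ does not divide the difference of $\Lambda$ and
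\[
|\dist_{\Lambda\cap\pi}(w,w')-\dist_\Lambda(w,w')|\le H^{-\alpha/4}.
\]
\end{lemma}
\begin{proof}
Moduli dividing the difference are covered by \eqref{eq:div}. For the other moduli $p$ we have $|\Lambda\cap\pi|=(1+O(H^{-\alpha}))|\Lambda|/p$. Identify $\Lambda$ with an interval and apply \eqref{eq:large} to the set where $w\neq w'$. It shows that the discrepancy has mean square $O(H^{-\alpha}\log H)$. Now use Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{prop:decode}
Fix $0<\beta\le1\le K$, $0<\alpha\le\beta^2/(27K)$ and $c>0$. There is $c'>0$ such that the following holds for large $H$. Let $\cD$ be a set of at most $H^K$ words on an arithmetic progression $\Lambda\subset[0,H]$ with $|\Lambda|\ge H^{3\beta}$. Let $\pi$ be a random $\alpha$-class and $\rho$ an independent random $\beta$-class. Then there are sets $\cD(\pi,\rho)\subset\cD$ such that:
\begin{enumerate}
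\item each $w\in\cD$ belongs to $\cD(\pi,\rho)$ with probability at least $1-H^{-c'}$;
\item if $w,w'\in\cD(\pi,\rho)$ are within distance $H^{-c}$ on both $\Lambda\cap\pi$ and $\Lambda\cap\rho$, then $\dist_\Lambda(w,w')\le H^{-c'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We show by induction on $i\le\lceil8K/\beta\rceil$ that the conclusion holds, for every $c$, when $|\cD|\le H^{i\beta/8}$ and $|\Lambda|\ge H^{2\beta+3i\alpha}$. The last value of $i$ gives the proposition, and $i=0$ is trivial. Let $i\ge1$. We may assume that $c\le\alpha/4$. Let $c_1\le c/2$ be the constant provided by the case $i-1$ with $c/2$ in place of $c$. Put $\eta=H^{-c}$ and $\xi=H^{-c_1/4}$, so that $\eta\le\xi^8$.

Call $w$ \emph{$\pi$-heavy} if at least $2H^{\beta/8}$ words of $\cD$ are within $\eta$ of it on $\Lambda\cap\pi$. For each $\pi$ choose a maximal family of $\pi$-heavy words whose mutual distances on $\Lambda\cap\pi$ exceed $2\eta$. It has at most $\frac12H^{(i-1)\beta/8}$ members, and each $\pi$-heavy $w$ is within $2\eta$ on $\Lambda\cap\pi$ of some member $z_\pi(w)$.

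Let $\pi_1,\pi_2$ be two further independent random $\alpha$-classes, and put $\Lambda'=\Lambda\cap\pi_1\cap\pi_2$. Let $\cD'$ consist of the restrictions to $\Lambda'$ of the families chosen for $\pi_1$ and $\pi_2$. If the two moduli are distinct and do not divide the difference of $\Lambda$, the inductive hypothesis yields sets $\cD'(\pi,\rho)$. Otherwise let these sets be empty. Call $(\pi_1,\pi_2)$ \emph{bad} for $(w,\pi,\rho)$ if, for some $l\in\{1,2\}$, the word $w$ is $\pi_l$-heavy and $z=z_{\pi_l}(w)$ has one of the following properties: $z|_{\Lambda'}\notin\cD'(\pi,\rho)$, or $z$ is further than $4\eta$ from $w$ on one of $\Lambda'$, $\Lambda'\cap\pi$, $\Lambda'\cap\rho$.

We put $w$ in $\cD(\pi,\rho)$ when the moduli of $\pi,\rho$ do not divide the difference of $\Lambda$ and the following hold:
\begin{itemize}
\item[(a)] if $w$ is not $\pi$-heavy, then every $w'\in\cD$ within $\eta$ of $w$ on $\Lambda\cap\pi$ satisfies $|\dist_{\Lambda\cap\rho}(w,w')-\dist_\Lambda(w,w')|\le\eta$;
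\item[(b)] if $w$ is $\pi$-heavy, then it is $\pi_1$-heavy with probability at least $\xi$;
\item[(c)] the pair $(\pi_1,\pi_2)$ is bad for $(w,\pi,\rho)$ with probability at most $\xi^3$.
\end{itemize}
Fix $w$. By Lemma \ref{lem:sample} and a union bound over $w'$, condition (a) fails with probability at most $2H^{-\beta/8}$. Condition (b) fails with probability at most $\xi$. By the inductive hypothesis and Lemma \ref{lem:sample}, badness has probability $O(\xi^4)$ when all four classes are random, so (c) fails with probability $O(\xi)$. This proves (\textit{i}).

Let $w,w'$ be as in (\textit{ii}). If one of them is not $\pi$-heavy, then (a) gives $\dist_\Lambda(w,w')\le2\eta$. Otherwise, by (b), with probability at least $\xi^2$ the word $w$ is $\pi_1$-heavy and $w'$ is $\pi_2$-heavy. By Lemma \ref{lem:sample}, with probability $1-O(\eta)$, intersecting with $\pi_1\cap\pi_2$ changes the distance between $w$ and $w'$ on each of $\Lambda$, $\Lambda\cap\pi$, $\Lambda\cap\rho$ by at most $2\eta$. In view of (c), some pair has all these properties and is bad for neither word. Then $z_{\pi_1}(w)$ and $z_{\pi_2}(w')$ restrict to members of $\cD'(\pi,\rho)$ which are within $11\eta\le H^{-c/2}$ on both $\Lambda'\cap\pi$ and $\Lambda'\cap\rho$. They are therefore within $\xi^4$ on $\Lambda'$, and $\dist_\Lambda(w,w')\le\xi^4+10\eta$.
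\end{proof}

\subsection{Repeated rows}

From now on we fix
\[
C_1=2+\frac{40}\e,\quad C=C_1+10,\quad K=100C,\quad\beta=\frac\e{100},\quad\kappa=\frac{\e\beta^2}{100K}.
\]
By Ramsey's theorem there is $R$ with the following property. Whenever the subsets of $[R]$ are coloured with $\lfloor K/\kappa\rfloor+1$ colours, there is a set of size $\lfloor K/\beta\rfloor$ on whose subsets the colour depends only on cardinality. Fix exponents $\beta=\alpha_1>\dots>\alpha_R>0$ with $\beta/\alpha_i\in\NN$ and $\alpha_{i+1}\le\alpha_i^2/(27(K+2))$. Primes in $\cP_{\alpha_i}$ are said to have \emph{type} $i$.

Let $T$ be an integer with $H^{C_1-1}\le T\le H^K$. Put
\[
n(u,j):=\begin{cases}Hu+j&\text{in the forward case},\\ u+Hj&\text{in the backward case}.\end{cases}
\]
For $u\in[T]$, \emph{row} $u$ is the word $j\mapsto a(n(u,j))$ on $[T]$. For $d\perp k$ the set
\[
J_d(u):=\{j\in[T]: d\mid n(u,j)\}
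\]
has $T/d+O(1)$ elements and depends only on $u\bmod d$. If $u\equiv u'\pmod d$, let $\delta_d(u,u')$ be the distance between rows $u$ and $u'$ on $J_d(u)$. Otherwise put $\delta_d(u,u')=\infty$. We study the multiplicities
\[
m_d(u;\eta):=\#\{u'\in[T]:\delta_d(u,u')\le\eta\}.
\]

\begin{proposition}\label{prop:repeat}
There is a negligible $\eta$ such that $m_1(u;\eta)\ge H^{10}$ for almost all $u\in[T]$.
\end{proposition}

Call $d$ \emph{admissible} if it is a product of distinct primes of types $1,\dots,R$ and $T/d\ge H^{\e/4}$. All estimates are uniform in $T$ and in admissible $d$. Such a $d$ has $O(1)$ prime factors and $a(d)\ne0$. If $u\equiv u'\pmod d$, then for all but a proportion $O(H^{-\alpha_R})$ of $j\in J_d(u)$ both $n(u,j)/d$ and $n(u',j)/d$ are coprime to $d$. For these $j$,
\begin{equation}\label{eq:divide}
a(n(u,j))=a(n(u',j))\iff a(n(u,j)/d)=a(n(u',j)/d).
\end{equation}
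The same holds for $j\in J_{dp}(u)$ when $p\nmid d$ is a prime of any type.

The next lemma supplies the first repetitions, and it needs $\sigma<1/2$.

\begin{lemma}\label{lem:seed}
Let $d$ be admissible with $H^{1-2\e/3}\le T/d\le H^{1-\e/3}$. Then $m_d(u;H^{-\alpha_R/2})\ge H^\e$ for almost all $u$.
\end{lemma}
\begin{proof}
Write $u=u_0+du_1$ with $u_0\in[d]$. Let $j_0=\min J_d(u)$ and $n_0=n(u_0,j_0)/d\le H+1$. The quotients $n(u,j)/d$ with $j\in J_d(u)$ have the form $n_0+n(u_1,j_1)$ with $0\le j_1\le T/d$, and they are less than $H^2$.

In the forward case $n_0\le Hu_0/d+1$ and $d\ge H^{\e/3}$, so for almost all $u$ we have $n_0+T/d<H$ and $u_1\ge1$. Given $u_0$, the values of $a$ at the quotients are then determined by the state reached on reading $u_1$. In the backward case write $n_0+u_1=Hx_0+y$ with $x_0\in\{0,1\}$ and $0\le y<H$. Given $u_0$, the values with $j_1\ge1$ are determined by $x_0$ and the state reached on reading $y$.

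By \eqref{eq:divide}, almost all $u$ thus fall into at most $2dH^{1-2\e}$ groups of $\delta_d$-diameter $O(H^{-\alpha_R})$. The groups with fewer than $H^\e$ elements contain at most $2dH^{1-\e}\le2TH^{-\e/3}$ rows in total.
\end{proof}

In the next two lemmas $d$ is admissible, and $p,q$ are independent uniformly random primes of two given distinct types.

\begin{lemma}\label{lem:rows}
For each $c>0$ there are $c'>0$ and sets $U(p,q)\subset[T]$ such that $u\in U(p,q)$ for almost all $(u,p,q)$, and such that for $u,u'\in U(p,q)$,
\[
\delta_{dp}(u,u')\le H^{-c}\ \text{ and }\ \delta_{dq}(u,u')\le H^{-c}\quad\Longrightarrow\quad\delta_d(u,u')\le H^{-c'}.
\]
\end{lemma}
\begin{proof}
Put $\lambda=\e/12$, $L=\lceil H^\lambda\rceil$ and $N=2HT/d\ge H^{1+3\lambda}$. In the forward case let $B=1$. In the backward case let $B$ be the least power of $k$ with $B\ge NH^{-2\lambda}$, so that $H\mid B$. For $m\le N$ define the \emph{window} $w_m=(a(m+Bi))_{0\le i<L}$. Let $\pi_m$ and $\rho_m$ be the classes of $i$ with $p\mid m+Bi$ and $q\mid m+Bi$ respectively. Since $\lambda\ge3\beta$ and $N\le H^{K+2}$, Proposition \ref{prop:decode} applies to the set $\cD$ of all windows, with the exponents of the two types and with $c/2$ in place of $c$. We may assume $c\le\alpha_R$. Call $m$ \emph{decodable} if $w_m\in\cD(\pi_m,\rho_m)$.

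We claim that $m$ is decodable for almost all $(m,p,q)$. In the forward case write $m=Gx+y$, where $G\asymp H^{2\lambda}$ is a power of $k$. Almost surely $x\ge1$ and $y+L\le G$, and then $w_m$ is determined by $y$ and a state. In the backward case write $m=Bx+y$. Almost surely $x\ge1$, and then $w_m$ is determined by $x\le H^{2\lambda}$ and a state. So almost all $m$ produce only $O(H^{2\lambda}N^{1/2})$ windows between them. Consequently, almost all $m$ lie in a fibre $\cK$ of $m\mapsto w_m$ with $|\cK|\ge H^{1/4}\ge pq$.

Let $m,m'$ be independent and uniform in such a fibre. The law of $(\pi_m,\rho_m)$ has a density with respect to the law of two independent random classes. By \eqref{eq:div}, the mean square of this density is
\[
\mathbb E_{p,q}\,pq\Pr(m\equiv m'\bmod pq)\ll\log^2H.
\]
The claim now follows from Proposition \ref{prop:decode}(\textit{i}) and the Cauchy--Schwarz inequality.

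For uniform $u$ and $j\in J_d(u)$, the quotient $n(u,j)/d$ takes each value with probability $O(1/N)$, because an integer has $O(T/H)$ representations as $n(u,j)$. Hence for almost all $(u,p,q)$ we have $pq\perp d$, and $n(u,j)/d$ is decodable for almost all $j\in J_d(u)$. Let these conditions, with a suitable fixed negligible threshold, define $U(p,q)$.

Let $u,u'\in U(p,q)$ satisfy the hypothesis. Choose $j\in J_d(u)$ uniformly and put $m=n(u,j)/d$ and $m'=n(u',j)/d$, so that $m\equiv m'\pmod{pq}$. As $j$ varies, $m$ runs over an arithmetic progression. Almost surely this progression contains all $m+Bi$ with $0\le i<L$, and we restrict to that event. Each of its terms lies in at most $L$ of the remaining windows, and almost every term lies in exactly $L$. By the first fact and \eqref{eq:divide}, the expected distance between $w_m$ and $w_{m'}$ on $\pi_m$ is $O(H^{-c})$, and likewise on $\rho_m$. So almost surely both distances are at most $H^{-c/2}$ and both $m,m'$ are decodable. In that case the distance between the whole windows is negligible. By the second fact and \eqref{eq:divide}, averaging over $j$ shows that $\delta_d(u,u')$ is negligible.
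\end{proof}

\subsection{Convexity}

The second inequality below is a counting version of the submodularity of entropy.

\begin{lemma}\label{lem:convex}
Fix $c,\tau>0$ and put $\eta=H^{-c}$. There is a negligible $\eta'\ge\eta$ such that for almost all $(u,p,q)$,
\begin{align}
m_d(u;\eta)&\le H^\tau p\,m_{dp}(u;\eta'),\label{eq:down}\\
m_{dp}(u;\eta)\,m_{dq}(u;\eta)&\le H^\tau m_{dpq}(u;\eta')\bigl(m_d(u;\eta')+pq\bigr).\label{eq:square}
\end{align}
\end{lemma}
\begin{proof}
We ignore the negligible event that $p$ or $q$ divides $d$. Put $\zeta=2\eta^{1/2}$. For $e\in\{d,dq\}$ let
\[
M_{e,p}(u)=\{u':\delta_e(u,u')\le\zeta,\ \delta_{ep}(u,u')\le\zeta\}.
\]
We first show that almost surely
\begin{equation}\label{eq:refine}
m_e(u;\eta)\le H^{\tau/5}p\,|M_{e,p}(u)|.
\end{equation}
Fix $e$. For $z\in[T]$ let $S(z)$ be the set of $u$ such that $\delta_e(u,z)\le\eta$ and rows $u,z$ are within $\eta^{1/2}$ on $J_{ep}(u)$. If $\delta_e(u,z)\le\eta$, then by \eqref{eq:div} the latter distance has mean $O(\eta\log H)$ over $p$. So for each $u$ and almost all $p$, at least $m_e(u;\eta)/2$ of the sets $S(z)$ contain $u$. If $u,u'\in S(z)$ are congruent modulo $p$ then $u'\in M_{e,p}(u)$. Therefore
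\[
\sum_u\frac{\#\{z:u\in S(z)\}}{|M_{e,p}(u)|}=\sum_z\sum_{u\in S(z)}\frac1{|M_{e,p}(u)|}\le pT,
\]
and Markov's inequality gives \eqref{eq:refine}. The same holds with $p$ and $q$ exchanged. Taking $e=d$ proves \eqref{eq:down} for any $\eta'\ge\zeta$.

Put $M_1(u)=M_{dp,q}(u)$ and $M_2(u)=M_{dq,p}(u)$. Apply Lemma \ref{lem:rows} with $c/3$ in place of $c$, obtaining $U=U(p,q)$ and a negligible bound $\eta'$, which we may take to be at least $3\zeta$. Let
\[
M_0(u)=\{u'\equiv u\bmod dpq:\ \delta_d(u,u')\le\eta'\}.
\]
If $u\in U\cap M_1(u_1)\cap M_2(u_2)$, then this whole intersection lies in $M_0(u)$. Moreover, $\delta_{dpq}(u_1,u_2)\le2\zeta$ and $m_{dpq}(u;3\zeta)\ge m_{dpq}(u_1;2\zeta)$. Counting triples $(u,u_1,u_2)$ and summing first over $u$, we get
\[
\sum_{u\in U}\frac{|M_1(u)|\,|M_2(u)|}{m_{dpq}(u;3\zeta)\,|M_0(u)|}
\le\sum_{u_1}\ \sum_{u_2:\,\delta_{dpq}(u_1,u_2)\le2\zeta}\frac1{m_{dpq}(u_1;2\zeta)}=T.
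\]
Thus almost surely $|M_1(u)||M_2(u)|\le H^{\tau/5}m_{dpq}(u;\eta')|M_0(u)|$. Finally, applying \eqref{eq:div} to the differences $u'-u\neq0$ shows that almost surely
\[
pq\,(|M_0(u)|-1)\le H^{\tau/5}m_d(u;\eta').
\]
These two bounds and two instances of \eqref{eq:refine} give \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repeat}]
For $i\in[R]$ let $d_i$ be a product of $\beta/\alpha_i$ random primes of type $i$, all chosen independently. Thus $d_i\asymp H^\beta$. Write $d_I=\prod_{i\in I}d_i$, let $r$ be the total number of primes, and put $\tau=\kappa/(4r^2)$. Start from $\eta_1=H^{-\alpha_R/2}$ and use Lemma \ref{lem:convex} to define $\eta_{h+1}=\eta_h'$ for $h\le\lceil2^rK/\tau\rceil$.

Almost surely the $r$ primes are distinct and $u$ satisfies the conclusions of Lemmas \ref{lem:seed} and \ref{lem:convex}, for all these radii and all applicable $d,p,q$ formed from disjoint sets of the chosen primes. Indeed, only $O(1)$ conditions are involved. For almost every $u$ we can therefore fix primes with these properties.

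The sum of $\log_Hm_d(u;\eta_h)$ over admissible $d\mid d_{[R]}$ is nondecreasing in $h$ and lies in $[0,2^rK]$. Choose $h$ such that it grows by at most $\tau$ from $h$ to $h+1$, and put $g(d)=\log_Hm_d(u;\eta_h)$. For admissible divisors $dp$ and $dpq$ of $d_{[R]}$, with $p,q$ of distinct types, \eqref{eq:down} and \eqref{eq:square} give
\begin{gather}
g(dp)\ge g(d)-\log_Hp-2\tau,\label{eq:g1}\\
g(d)\ge g(dp)+g(dq)-g(dpq)-4\tau\quad\text{if }g(dp)+g(dq)-g(dpq)\ge3\beta.\label{eq:g2}
\end{gather}

Let $t=\log_HT$ and let $s$ be the largest integer with $t-s\beta\ge\e/4+\beta$. Then $d_I$ is admissible for $|I|\le s$. Colour such $I$ by $\lfloor g(d_I)/\kappa\rfloor$. By the choice of $R$, there are a set $I_0$ of size $s$ and numbers $\psi(0),\dots,\psi(s)$ such that
\[
\psi(l)\le g(d_I)<\psi(l)+\kappa\qquad\text{for }I\subset I_0,\ |I|=s-l.
\]
We claim that for $0<l<s$,
\begin{equation}\label{eq:psi}
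2\psi(l)-\psi(l-1)\ge6\beta\quad\Longrightarrow\quad\psi(l+1)\ge2\psi(l)-\psi(l-1)-3\kappa.
\end{equation}
Take $I\subset I_0$ of size $s-l-1$ and distinct $i,i'\in I_0\setminus I$. Write $d_i=p_1\cdots p_{r_1}$ and $d_{i'}=q_1\cdots q_{r_2}$, and put $F(x,y)=g(d_Ip_1\cdots p_xq_1\cdots q_y)$. We show by downward induction on $x+y$ that
\begin{equation}\label{eq:cell}
F(x,y)-F(x+1,y)-F(x,y+1)+F(x+1,y+1)\ge-4\tau
\end{equation}
for $0\le x<r_1$ and $0\le y<r_2$. Sum \eqref{eq:cell} over all points of $[x,r_1)\times[y,r_2)$ other than $(x,y)$, and then use \eqref{eq:g1}. This gives
\begin{align*}
F(x+1,y)&+F(x,y+1)-F(x+1,y+1)\\
&\ge F(r_1,y)+F(x,r_2)-F(r_1,r_2)-\kappa\\
&\ge F(r_1,0)+F(0,r_2)-F(r_1,r_2)-2\beta-3\kappa\\
&\ge2\psi(l)-\psi(l-1)-2\beta-4\kappa\ge3\beta.
\end{align*}
So \eqref{eq:g2} yields \eqref{eq:cell} at $(x,y)$. Summing \eqref{eq:cell} over the whole rectangle proves \eqref{eq:psi}.

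The trivial bound $m_d\le T/d+1$ gives $\psi(0)\le\e/3$. Choose $l_1$ with $t-(s-l_1)\beta\in[1-\e/2,\,1-\e/2+\beta)$. Then $l_1<1/\beta$, and $\psi(l_1)\ge\e-\kappa$ by Lemma \ref{lem:seed}. Hence there is a largest $l_0\le l_1$ with $\psi(l_0)-\psi(l_0-1)\ge\e\beta/3$, and it satisfies $\psi(l_0)\ge\e/2$. Since $3\kappa s\le\e\beta/12$, induction using \eqref{eq:psi} shows that all later increments of $\psi$ are at least $\e\beta/4$. Therefore
\[
g(1)\ge\psi(s)\ge(s-l_1)\e\beta/4\ge(t-1)\e/4\ge10.\qedhere
\]
\end{proof}

\subsection{Approximate periods}

Put $D:=H^C$. We now turn repetitions into the following statement.

\begin{proposition}\label{prop:constant}
For each large $H$ there are integers $V\le D$ and $X\asymp D^{100}$ with $X\perp V$ and $a(X)\ne0$, such that $a(n)=a(X)$ for almost all $n$ in
\[
\Pi:=\{n\equiv X\bmod V:\ X\le n\le X+X/D\}.
\]
\end{proposition}

For $y\in\ZZ/H\ZZ$ and $x>0$ let $\Gamma(y,x)$ be the set of $n\equiv y\pmod H$ with $x<n\le x(1+H^{-2})$. Let $\err(y,x;v)$ be the proportion of $n\in\Gamma(y,x)$ with $a(n+v)\ne a(n)$.

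\begin{lemma}\label{lem:period}
Let $H^{C_1}\le N\le H^K$. There are positive multiples $v_N(y,x)\le N/H^7$ of $H$, depending only on $N$, $y$ and $\lfloor4Hx/N\rfloor$, such that $\err(y,x;v_N(y,x))$ is negligible for almost all $(y,x)\in\ZZ/H\ZZ\times(0,N]$, uniformly in $N$.
\end{lemma}
\begin{proof}
Take $T=\lceil N/H\rceil$ and call row $u$ \emph{good} if $m_1(u;\eta)\ge H^{10}$, with $\eta$ as in Proposition \ref{prop:repeat}. Among the rows within $\eta$ of a good row $u$ there are two, $u'\equiv u''\pmod H$, with $0<u''-u'\le T/H^8$. Then $v=n(u'',j)-n(u',j)$ is a multiple of $H$, independent of $j$, and $v\le T/H^7$. Adding $v$ also moves along any row by $h$ positions, where $h=v$ or $h=v/H$ according to the case. So for almost all $j$,
\[
a(n(u,j)+v)=a(n(u,j+h))=a(n(u',j+h))=a(n(u'',j))=a(n(u,j)).
\]

Cut $[0,N)$ into $4H$ equal intervals. In the forward case row $u$ covers $(Hu,Hu+T]$. Each interval except the first is covered by $\gg T/H$ rows, and each row covers $O(1)$ intervals. So almost every interval is covered by a good row. In the backward case almost every class modulo $H$ contains a good $u$, and row $u$ covers almost all $n\le N$ in that class. Define $v_N$ by means of these rows, and put $v_N=H$ where there is none. Then $a(n+v_N(n,n))=a(n)$ for almost all $n\le N$.

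Choose $(y,x)$ and then $n\in\Gamma(y,x)$ uniformly. Almost surely $x\ge N/H$ and $n$ lies in the same interval as $x$. On this event each $n$ arises with probability $O(1/N)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $x\ge H^{C_1}$ and let $p\le H$ be a prime not dividing $k$. Let $v\le x/H^5$ and $v'\le px/H^5$ be positive multiples of $H$ with $p\nmid v'$. Then
\[
\err(py,px;pv)\ll\err(y,x;v)+p\err(py,px;v')+1/p.
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma(py,px)$ and $E=\{n\in\Gamma:a(n+pv)\ne a(n)\}$. Translation by $v'$ or $pv$ moves a proportion $O(H^{-3})$ of $\Gamma$ outside $\Gamma$. Hence
\[
|E\mathbin{\triangle}(E+v')|\ll\bigl(\err(py,px;v')+H^{-3}\bigr)|\Gamma|.
\]
Since $v'$ generates $\ZZ/p\ZZ$, the numbers of elements of $E$ in any two classes modulo $p$ differ by at most $|E\mathbin{\triangle}(E+v')|$. If $pm\in E$, then $m\in\Gamma(y,x)$, and either $a(m+v)\ne a(m)$ or $p\mid m(m+v)$. So the zero class contains $\ll(\err(y,x;v)+1/p)|\Gamma|/p$ elements of $E$. Now sum over the $p$ classes.
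\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Fix $c\in(0,1)$ such that both negligible quantities in Lemma \ref{lem:period} are at most $H^{-c}$. Fix an integer $s$ with $\gamma:=(K-C_1-1)/s\le c/2$, and put $N_i=H^{K-i\gamma}$. Choose $y_0\in\ZZ/H\ZZ$, $x_0\in[N_0/2,N_0]$ and $p_1,\dots,p_s\in\cP_\gamma$ uniformly and independently. Put
\[
(y_i,x_i)=(y_{i-1}/p_i,\,x_{i-1}/p_i),\qquad v_i=v_{N_i}(y_i,x_i),\qquad q=p_1\cdots p_s.
\]
Given the primes, $(y_i,x_i)$ is uniform on a proportion $\gg1$ of $\ZZ/H\ZZ\times(0,N_i]$. Also, $v_{i-1}$ is independent of $p_i$. So almost surely $\err(y_i,x_i;v_i)\le H^{-c}$ and $p_i\nmid v_{i-1}$ for all $i$. In that case $s$ applications of Lemma \ref{lem:lift} show that $\err(y_0,x_0;qv_s)$ is negligible.

Fix $(y_0,x_0)$ with $y_0\perp H$ such that this holds for at least half of the choices of primes. These choices give $\gg Q/\log^sH$ distinct integers $q\in(Q,2^sQ]$, where $Q=H^{K-C_1-1}$. The integers coprime to $H$ in this range split into $O(H^2)$ progressions of difference $H$, on each of which $v_s$ is constant. Discard those shorter than $Q/H^3$. In one of the others, our values of $q$ form a set $\cQ$ of relative density $\gg\log^{-s}H$. Let $v\le H^{C_1}$ be the value of $v_s$ there.

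Write $\cQ=q_0+h\cS$ with $\min\cS=0$ and $\gcd\cS=1$, and let $L=\max\cS$. Then
\[
H\mid h,\qquad h\ll H\log^sH,\qquad Q/H^4\le L\ll|\cS|\log^sH.
\]
The Cayley graph of $\ZZ/L\ZZ$ with generators $\pm\cS$ is connected. The unit balls around every third vertex of a shortest path are disjoint, so its diameter is $O(\log^sH)$. As $L\in\cS$, every integer in $[0,L]$ is thus a sum of $O(\log^sH)$ elements of $\pm\cS$. Put $V=hv\le D$. For $0\le i\le L$, the number $iV$ is a sum of $O(\log^sH)$ terms $\pm qv$ with $q\in\cQ$. Each term is a multiple of $H$ of size $O(x_0/H^7)$. It follows that $\err(y_0,x_0;iV)$ is negligible, uniformly in $i$. Since $L\ge2x_0/D$, almost every $X\in\Gamma(y_0,x_0)$ satisfies $a(X+iV)=a(X)$ for almost all $0\le i\le2x_0/(DV)$.

It remains to arrange that $X\perp V$ and $a(X)\neq0$. Let $p_0$ be a large constant and let $V'$ be the product of $V$ and the primes up to $p_0$. The elements of $\Gamma(y_0,x_0)$ coprime to $V'$ form a proportion $\gg1/\log H$, and they split into progressions of difference $V'$ and length at least $x_0^{9/10}$. In each progression, by \eqref{eq:dense}, the proportion of terms divisible by the square of a prime or by a prime $p$ with $a(p)=0$ is at most
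\[
\sum_{p>p_0}\frac1{p^2}+\sum_{p>p_0,\ a(p)=0}\frac1p+O\bigl(x_0^{2/3-9/10}\bigr)<\frac12.
\]
All other terms lie in $Z$, so a suitable $X$ exists.
\end{proof}

\subsection{Large primes}

We first extract a character for each $H$. The middle step is a variant of the Blum--Luby--Rubinfeld linearity test \cite{BLR}.

\begin{lemma}\label{lem:character}
With $V$ as in Proposition \ref{prop:constant}, there is a Dirichlet character $\chi_H$ modulo $V$ such that the sum of $1/l$ over all $l\le D^{10}$ with $l\perp V$ and $a(l)\ne\chi_H(l)$ is negligible.
\end{lemma}
\begin{proof}
An integer $m\le H^{O(1)}$ has $H^{o(1)}$ divisors. By inclusion--exclusion, in a progression of length at least $H$ with difference coprime to $m$, a proportion $\gg1/\log H$ of the terms are coprime to $m$. We use both facts several times.

Suppose that $a(n)=a(X)$ for all but $\eta|\Pi|$ elements of $\Pi$, where $\eta>0$ is negligible. For $m\le D^{50}$ coprime to $V$, the progression $\Pi_m=\{l:lm\in\Pi\}$ has $\asymp|\Pi|/m$ terms. Call $m$ \emph{good} if $a(lm)=a(X)$ for all but a proportion $\eta^{1/2}$ of them. By the divisor bound, the sum of $1/m$ over the remaining $m$ is at most $\eta^{1/2}H^{o(1)}$. Let $m\equiv m'\pmod V$ be good, with $1\le m'/m\le1+1/(2D)$. Then $\Pi_m\cap\Pi_{m'}$ makes up a proportion $\gg1$ of both progressions. It therefore contains $l\perp mm'$ with $a(l)a(m)=a(X)=a(l)a(m')$. Hence $a(m)=a(m')\ne0$.

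Equip $\GG=(\ZZ/V\ZZ)^\times\times\RR_{>0}$ with Haar measure, and write $\GG[s,t]$ for the set $(\ZZ/V\ZZ)^\times\times[s,t]$. For $g=(r,x)\in\GG$ let $I(g)$ be the set of $m\equiv r\pmod V$ with $1\le m/x\le1+1/(2D)$. Define $I'(g)$ in the same way with $5D$ in place of $2D$. Let $b(g)$ be the common value of $a$ at the good elements of $I(g)$, or $1$ if there are none.

Put $M=D^{20}$. Choose $g,g'\in\GG[M,8M]$ and then $m\in I'(g)$ and $m'\in I'(g')$ at random, so that $mm'\in I(gg')$. Each value of $m$ or $m'$ has probability at most $H^{o(1)}/M$, and each value of $mm'$ has probability at most $H^{o(1)}/M^2$. So all three numbers are almost surely good. For any given $g,g'$ we have $m\perp m'$ with probability $\gg1/\log H$. Thus $b(gg')=b(g)b(g')$ for almost all $(g,g')$.

Consequently, uniformly for every $h\in\GG[1,4]$, we have $b(hg)b(g')=b(g)b(hg')$ for almost all $g,g'\in\GG[M,2M]$. So there is a unique $\chi_H(h)\neq0$ with
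\begin{equation}\label{eq:hom}
b(hg)=\chi_H(h)b(g)\qquad\text{for almost all }g\in\GG[M,2M].
\end{equation}
Since $b$ is a step function, $b(h'g)=b(hg)$ for at least half of these $g$ once $h'$ is close enough to $h$. Hence $\chi_H$ is locally constant and depends only on the first coordinate. Applying \eqref{eq:hom} to elements $(r,1)$ shows that $\chi_H$ is a character modulo $V$. By Fubini's theorem, some $g$ satisfies the equality in \eqref{eq:hom} for almost all $h$. So $b=\zeta\chi_H$ on almost all of $\GG[2M,4M]$, for a constant $\zeta\ne0$. Writing $f=a\overline{\chi_H}$, we conclude that $f(m)=\zeta$ for almost all $m\in[2M,4M]$ coprime to $V$.

Now repeat the argument of the second paragraph. Call $l\le D^{10}$ \emph{fine} if $l\perp V$ and $f(lm)=\zeta$ for all but a suitable negligible proportion of the $m\perp V$ with $lm\in[2M,4M]$. The sum of $1/l$ over the other $l\le D^{10}$ coprime to $V$ is negligible. Fine numbers $l\le l'\le3l/2$ satisfy $f(l)=f(l')\ne0$. Every interval $[L,6L/5]\subset[\log^2H,D^{10}]$ contains a fine number, since the primes in it not dividing $V$ have reciprocal sum $\gg1/\log H$. So $f$ is a nonzero constant on the fine numbers above $\log^2H$.

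All $l\le\log^{8}H$ coprime to $V$ are fine. If $l\le\log^3H$ is coprime to $V$, pick a prime $p\asymp\log^4H$ not dividing $V$. Then $f(l)f(p)=f(lp)=f(p)$, so $f(l)=1$. Hence $f=1$ on all fine numbers.
\end{proof}

\begin{proposition}\label{prop:large}
There are a Dirichlet character $\chi$ and $W\in\NN$ such that $a(n)=\chi(n)$ for all $n\perp W$.
\end{proposition}
\begin{proof}
Let $V,V'$ be the moduli of $\chi_H$ and $\chi_{kH}$. If these characters were induced by different primitive characters, they would differ at half or more of the $l\le VV'$ coprime to $VV'$. Such $l$ have reciprocal sum $\gg1/\log H$, contrary to Lemma \ref{lem:character}. So one primitive character $\chi$ induces $\chi_H$ for all large $H$.

Call a prime $p$ \emph{exceptional} if $a$ and $\chi$ differ at some power of $p$, and let $q_p$ be the least such power. By Lemma \ref{lem:character} there is a fixed $c>0$ such that $q_p\le H^c$ implies $p\mid V$. As $H$ is any large power of $k$, this gives
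\begin{equation}\label{eq:few}
\#\{p:q_p\le N\}\ll\log N.
\end{equation}
Let $W$ be a multiple of $k$, of the modulus of $\chi$, and of enough exceptional primes that $\sum_{p\nmid W}1/q_p<1/10$. It suffices to show that only finitely many primes are exceptional, since we can then enlarge $W$.

Suppose that $p\nmid W$ is a large exceptional prime and put $q=q_p$. Let $H$ be the least power of $k$ above $Wq\log^2q$. Since $q>H^{2\sigma}$, two of the numbers $1+Wi$ with $0\le i<q$, say $u$ and $u'$, lead to the same state of an automaton valid up to $H^2$. Thus $a(n(u,j))=a(n(u',j))$ for $1\le j<H$.

There is a class of $j$ modulo $Wq$ on which $n(u,j)\equiv1\pmod W$ and $q\mid n(u,j)$. It has $\ell\gg\log^2q$ elements in $[1,H)$. Remove those for which $pq\mid n(u,j)$. Remove also those for which $q_{p'}$ divides $n(u,j)$ or $n(u',j)$ for some exceptional $p'\nmid Wp$. By \eqref{eq:few}, we have removed at most $\ell/p+\ell/5+O(\log q)<\ell$ elements. For a remaining $j$ put $n=n(u,j)$ and $n'=n(u',j)$. Then $n'\equiv1\pmod W$ and $q\nmid n'$, so $a(n')=\chi(n')=1$. On the other hand $a(n)=a(q)\chi(n/q)\ne\chi(n)=1$, which is a contradiction.
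\end{proof}

\subsection{Small primes}

We finish by means of the factorisation into local components used in \cite{KLM}.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Only the periodicity remains to be shown. Take $W$ in Proposition \ref{prop:large} divisible by $k$ and by the modulus of $\chi$. On integers coprime to $W$ write $\chi=\prod_{p\mid W}\chi_p$, where $\chi_p$ is a character modulo $p^f$ and $f\geq1$ is fixed. Then $a=\prod_{p\mid W}a_p$, where
\[
a_p(n):=a(p^e)\,\chi_p(n/p^e)\prod_{p'\mid W,\ p'\ne p}\overline{\chi_{p'}(p^e)},\qquad e=\nu_p(n).
\]
The value $a_p(n)$ does not change when $n$ is altered by a multiple of $p^{\nu_p(n)+f}$. If $p\mid k$ and $n\perp k$ then $a_p(n)=\chi_p(n)$. So it suffices to prove that $a_p$ is periodic when $p\nmid k$.

Let $W'$ be the product of $(p')^f$ over the primes $p'\mid W$ other than $p$. Then $a(n)=a_p(n)$ for $n\equiv1\pmod{W'}$. For each large $H$, two numbers $u<u'$ of the form $1+W'i$ with $0\le i\le H^{1-2\e}$ lead to the same state of an automaton valid up to $H^2$. The difference $\Delta=n(u',j)-n(u,j)$ satisfies $p^{\nu_p(\Delta)}\le H^{1-2\e}$. Let $n$ be any integer with
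\[
H^{1-\e}\le p^{\nu_p(n)}\le H^{1-\e/2}.
\]
There is $j\in[1,H)$ such that $n(u,j)$ is congruent to $1$ modulo $W'$ and to $n$ modulo $p^{\nu_p(n)+f}$. Therefore
\[
a_p(n)=a(n(u,j))=a(n(u,j)+\Delta)=a_p(\Delta).
\]
The ranges of $\nu_p(n)$ belonging to $H$ and to $kH$ overlap. Hence $a_p$ is constant on the multiples of some $p^{e_0}$, and so it has period $p^{e_0+f}$.
\end{proof}

\subsection{Sharpness and the gap}\label{ssec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose primes $k<p_1<p_2<\cdots$ such that $\omega(N)\ge Q_i:=p_1\cdots p_{i-1}$ for all $N\ge p_i$. Put $a(n)=(-1)^{\#\{i\,:\,p_i\mid n\}}$. This sequence is multiplicative and never vanishes. Since $a(p_i^2)\ne a(p_i)^2$ for all $i$, both alternatives fail.

Divisibility by $m\perp k$ is tested by a register in $\ZZ/m\ZZ$ which starts at $0$. On reading a digit $t$, it is updated by $r\mapsto kr+t$ in the forward case and by $r\mapsto(r+t)/k$ in the backward case. The input is divisible by $m$ exactly when the final value is $0$.

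Let $p_i\le N<p_{i+1}$ and let $N$ have $\ell$ digits. Each update is a bijection, so only $O(N^{1/2})$ values of the register modulo $p_i$ can reach $0$ within $\ell/2$ steps. Our automaton stores the first $\lceil\ell/2\rceil$ digits in full. From then on it keeps the registers modulo $Q_i$ and $p_i$, with all the other values of the latter merged into one absorbing value. It computes $a(n)$ for $n\le N$ and has $O(Q_iN^{1/2})$ states.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If the upper limit is less than $1/2$, then Theorem \ref{thm:A} gives the stated form with $f_1(e)=a(k^e)$. Conversely, if $f_2$ is periodic then $n\mapsto f_2(n/k^{\nu_k(n)})$ is $k$-automatic. A counter with $O(\log N)$ states computes $\nu_k(n)$ for $n\le N$, and the product of the two automata computes $a$.
\end{proof}

\end{document}
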